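\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\date{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\centerline{\bf Sharp bounds for the probability that two random points}

\centerline{\bf are comparable in the order generated by a convex cone}

\vskip .1in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\vskip .1cm

{\small
Let $\mathbb{R}^n$ be ordered by a proper convex cone and let $U$ and $V$
be independent uniform points of an order interval. We show that
$3^{-n}\le \mathbb{P}(U\le V)\le 2^{-n}$. The upper bound is attained
precisely for simplicial cones, and the number $3$ in the lower bound is
optimal. We also obtain a sharp inequality between triple and double
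convolutions of log-concave functions. The analogous bounds for longer
chains are not proved here. We show that they would imply the asymptotic
form of the F\'ary--R\'edei conjecture and the extremality of the cube in
the symmetric slicing problem.
}

\vskip .1cm

\section{Introduction}

Partial orders induced on random points of a Euclidean space have been
studied mainly for two cones. The positive orthant gives the random orders
of combinatorics (see \cite{W}, \cite{BW}, \cite{BB}), and the Lorentz cone
gives the causal sets of mathematical physics (see \cite{Myr}, \cite{Mey}).
In this paper the cone is arbitrary, and we look for the cones producing
the largest and the smallest number of comparable pairs.

Let $C\subset\mathbb{R}^n$ be a proper cone, i.e., a closed convex cone
with nonempty interior which contains no lines. It is called simplicial if
it is the image of $[0,\infty)^n$ under an invertible linear mapping.
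We write $a\le b$ if $b-a\in C$ and set
$$
[a,b]=(a+C)\cap(b-C).
$$
Lebesgue measure is denoted by $|\,\cdot\,|$. For an interior point $x$
of $C$ the order interval $[0,x]$ is a convex body. Given independent
random vectors $U_1,\ldots,U_k$ uniformly distributed in it, let
$$
p_k(C,x)=\mathbb{P}(U_1\le U_2\le\cdots\le U_k).
$$
For the orthant the coordinates are independent, so that $p_k=(k!)^{-n}$.
For the Lorentz cone one has the Myrheim--Meyer formula
$$
p_2=\frac{\Gamma(n+1)\Gamma(n/2)}{4\Gamma(3n/2)},
$$
which is used for recovering the dimension from the order. Another example
is the cone over a cube with $x$ on its axis. In this case $p_k^{1/n}$ tends,
as $n\to\infty$, to the number
$$
q_k=(k+1)^{-k}\,\bigl|\{y\in[-1,1]^k\colon\, -1\le y_1+\cdots+y_k\le 1\}\bigr|
$$
(see Lemma \ref{l4.2}). In particular, $q_2=1/3$.

The problem we consider is whether the first and the last of these examples
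are extremal, that is, whether
\begin{equation}\label{e1.1}
q_k^{\,n}\le p_k(C,x)\le (k!)^{-n}
\end{equation}
for all $C$ and $x$. We have not seen it stated in this form, but for
large $k$ it contains two well-known open problems of convex geometry.

The first of them goes back to F\'ary and R\'edei \cite{FR}. It asks
whether simplices have the smallest centrally symmetric part, relative to
their volume, among all convex bodies. For a simplex this fraction has the
exponential order $(2/e)^n$. The upper bound in (\ref{e1.1}), if true for
infinitely many~$k$, gives
\begin{equation}\label{e1.2}
|K\cap(-K)|\ge (2/e)^n|K|
\end{equation}
for every convex body $K$ with centroid at the origin. With $2^{-n}$ in
place of $(2/e)^n$ this is a theorem of V.~Milman and Pajor \cite{MP}.
It was improved in \cite{HSTV} by means of thin-shell estimates. An
exponential improvement follows from \cite{CHMT} and the slicing theorem
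\cite{KL}; see also \cite{Ren} for the relation with R\'enyi entropies.

The second problem is whether the cube has the largest isotropic constant
among symmetric convex bodies, i.e., whether
\begin{equation}\label{e1.3}
|K|^2\ge 12^n\det {\rm Cov}(K)
\quad\hbox{whenever } K=-K.
\end{equation}
Here ${\rm Cov}(K)$ is the covariance matrix of the uniform distribution
on~$K$. Estimates with a smaller constant can be found in \cite{KM}.
Inequality (\ref{e1.3}) would follow from the lower bound in (\ref{e1.1})
for infinitely many~$k$.

Our main result settles (\ref{e1.1}) in the first nontrivial case $k=2$,
for all cones and in all dimensions. We do not prove (\ref{e1.1}) for
$k\ge 3$, and we do not prove (\ref{e1.2}) or (\ref{e1.3}).

\begin{theorem}\label{t1.1}
Let $C$ be a proper cone in $\mathbb{R}^n$ and let $x$ be an interior point
of~$C$. Then
\begin{equation}\label{e1.4}
3^{-n}\le p_2(C,x)\le 2^{-n}.
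\end{equation}
Equality on the right holds if and only if $C$ is simplicial.
For every $n\ge 2$ there exist $C$ and $x$ such that
$p_2(C,x)\le \frac32\, n^2\, 3^{-n}$.
\end{theorem}

Thus, even when nothing is known about the cone, the proportion of
comparable pairs determines the dimension up to the factor $\log_2 3$.
The upper bound will be proved for all order-convex sets in place of
intervals. For intervals it will also be extended to other linear
inequalities between two random points.

The second result is the counterpart of the upper bound for convex bodies
and log-concave functions. Note that no centering is assumed.

\begin{theorem}\label{t1.2}
For every Borel log-concave function $f\ge 0$ on $\mathbb{R}^n$ one has
\begin{equation}\label{e1.5}
\int\!\!\int \bigl[f(y)f(z)f(-y-z)\bigr]^{2/3}\, dy\, dz\le
\Bigl(\frac98\Bigr)^n\biggl(\int \sqrt{f(u)f(-u)}\, du\biggr)^2 .
\end{equation}
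In particular, for every convex body $K$
\begin{equation}\label{e1.6}
\bigl|\{(y,z)\in K\times K\colon\, -y-z\in K\}\bigr|
\le \Bigl(\frac98\Bigr)^n |K\cap(-K)|^2 ,
\end{equation}
and equality holds for $K=[-1,2]^n$.
\end{theorem}

The proofs rest on applying the Brunn--Minkowski inequality, or its
functional form, to $n$-dimensional sections of subsets of
$\mathbb{R}^{2n}$. This device is classical in symmetrization theory.
It appears in the rearrangement inequality of Brascamp, Lieb and Luttinger
\cite{BLL}, in the proof of the Blaschke--Santal\'o inequality by Meyer and
Pajor \cite{MeP}, and in the fiber symmetrization used in \cite{HLPRY}.
In those works the extremal bodies are balls or ellipsoids. Here the
sections are chosen so that nothing is lost in the case of a product.

Section 2 contains a pointwise estimate for convolutions and the proof of
Theorem~\ref{t1.2}. In Section 3 we study sets of pairs determined by a
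planar convex body. These results are combined in Section 4, where we
also prove the implications concerning (\ref{e1.2}) and (\ref{e1.3}).

\section{Estimates for convolutions}

We shall need the following classical facts (see \cite{G}).
If $F$ and $G$ are Borel sets in $\mathbb{R}^n$ and $F-F\subset G$, then
the Brunn--Minkowski inequality gives
\begin{equation}\label{e2.1}
|G|\ge 2^n|F| .
\end{equation}
If $F$ is a convex body and $|F-F|=2^n|F|$, then $F=c-F$ for some
vector~$c$. Finally, if $F$ and $G$ are nonnegative Borel functions and
$G(d_1-d_2)\ge \sqrt{F(d_1)F(d_2)}$ for all $d_1,d_2$, then
\begin{equation}\label{e2.2}
\int G(z)\, dz\ge 2^n\int F(z)\, dz .
\end{equation}
This is the Pr\'ekopa--Leindler inequality for the functions $F(z)$,
$F(-z)$ and $G(2z)$. The indicator of a set $A$ is denoted by~$I_A$.

In the next proposition no convexity is required.

\begin{proposition}\label{p2.1}
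Let $x\in\mathbb{R}^n$ and let $A,B,D,M$ be Borel sets in $\mathbb{R}^n$
such that
$$
\bigl(A+\tfrac12 D\bigr)\cap\bigl(x-B-\tfrac12 D\bigr)\subset M .
$$
Then
\begin{equation}\label{e2.3}
(I_A*I_B*I_D)(x)\le 2^{-n}|M|^2 .
\end{equation}
\end{proposition}
\begin{proof}
For $m\in\mathbb{R}^n$ let
$$
F_m=\bigl\{d\in \tfrac12 D\colon\, m-d\in A,\ x-m-d\in B\bigr\},
$$
$$
G_m=\{z\colon\, m+z\in M,\ m-z\in M\}.
$$
The left-hand side of (\ref{e2.3}) is the measure of the set of pairs
$(a,w)\in A\times D$ with $x-a-w\in B$. The substitution $a=m-d$, $w=2d$
has Jacobian $2^n$ in absolute value, and so does the mapping
$(m,z)\mapsto(m+z,m-z)$. Therefore,
\begin{equation}\label{e2.4}
(I_A*I_B*I_D)(x)=2^n\int |F_m|\, dm,
\qquad
|M|^2=2^n\int |G_m|\, dm .
\end{equation}
Let $d_1,d_2\in F_m$ and $u=m+d_1-d_2$. Then
$$
u=(m-d_2)+d_1\in A+\tfrac12 D,
\qquad
x-u=(x-m-d_1)+d_2\in B+\tfrac12 D,
$$
so $u\in M$. Interchanging $d_1$ and $d_2$ we see that $m-(d_1-d_2)\in M$
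as well. Hence $F_m-F_m\subset G_m$, and (\ref{e2.1}) yields
$|G_m|\ge 2^n|F_m|$. It remains to integrate in $m$ and use (\ref{e2.4}).
\end{proof}

A set $E$ is called order-convex if $[a,b]\subset E$ for all $a,b\in E$.
Equivalently, $E=(E+C)\cap(E-C)$. Every order interval has this property.

\begin{corollary}\label{c2.2}
Let $C$ be a proper cone and let $E$ be a compact order-convex set with
$|E|>0$. If $U$ and $V$ are independent and uniformly distributed in~$E$,
then $\mathbb{P}(U\le V)\le 2^{-n}$.
\end{corollary}
\begin{proof}
We take $A=E+C$, $B=C-E$, $D=C$, $M=E$ and $x=0$. These sets are closed,
and the hypothesis of Proposition~\ref{p2.1} is the order convexity of~$E$.
The convolution in (\ref{e2.3}) is the measure of the set of pairs $(a,b)$
such that $a\in E+C$, $b\in E-C$ and $a\le b$. By order convexity these
are exactly the pairs $(a,b)\in E\times E$ with $a\le b$.
\end{proof}

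In the situation of this corollary the sets introduced in the proof of
Proposition~\ref{p2.1} are
\begin{equation}\label{e2.5}
G_m=(E-m)\cap(m-E),\qquad F_m=G_m\cap C,
\end{equation}
and we have shown that
\begin{equation}\label{e2.6}
F_m-F_m\subset G_m,
\qquad
\mathbb{P}(U\le V)=\int |F_m|\, dm\Big/\int |G_m|\, dm .
\end{equation}

\begin{remark}\label{r2.3}
\rm
The estimate $|G_m|\ge 2^n|F_m|$ can be integrated with any nonnegative
weight depending on~$m$. Since $e^{\xi(m-d)}e^{\xi(m+d)}=e^{2\xi(m)}$ for
a linear functional~$\xi$, Corollary~\ref{c2.2} remains valid when $U$ and
$V$ have a density proportional to $e^{\xi}I_E$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Let $g(u)=\sqrt{f(u)f(-u)}$. For fixed $m$ we consider the functions
$$
F_m(d)=\bigl[f(m-d)f(2d)f(-m-d)\bigr]^{2/3},
$$
$$
G_m(z)=g\bigl(\tfrac23(m+z)\bigr)\, g\bigl(\tfrac23(m-z)\bigr).
$$
If $z=d_1-d_2$, then
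$$
\tfrac23(m+z)=\tfrac23(m-d_2)+\tfrac13(2d_1),
\qquad
-\tfrac23(m+z)=\tfrac23(-m-d_1)+\tfrac13(2d_2).
$$
By the log-concavity of $f$ we obtain
$$
g\bigl(\tfrac23(m+z)\bigr)\ge
\bigl[f(m-d_2)f(-m-d_1)\bigr]^{1/3}\bigl[f(2d_1)f(2d_2)\bigr]^{1/6}.
$$
Multiplying this by the same inequality with $d_1$ and $d_2$ interchanged,
we find that $G_m(d_1-d_2)\ge\sqrt{F_m(d_1)F_m(d_2)}$. Hence (\ref{e2.2})
gives
$$
2^n\int\!\!\int F_m(z)\, dz\, dm\le \int\!\!\int G_m(z)\, dz\, dm .
$$
By the substitution used in (\ref{e2.4}), the left-hand side here coincides
with that of (\ref{e1.5}). The mapping
$(m,z)\mapsto\frac23(m+z,m-z)$ multiplies volumes by $(8/9)^n$, so the
right-hand side equals $(9/8)^n\bigl(\int g\, du\bigr)^2$. This proves
(\ref{e1.5}), and (\ref{e1.6}) is the case $f=I_K$.

For $K=[-1,2]$ the set on the left in (\ref{e1.6}) is the triangle
$$
\{(y,z)\colon\, y\ge -1,\ z\ge -1,\ y+z\le 1\}
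$$
of area $9/2$, while $|K\cap(-K)|=2$. So equality holds for $n=1$. Both
sides of (\ref{e1.6}) are multiplicative under products, which gives
equality for all~$n$.
\end{proof}

\section{Symmetrization of planar bodies}

Throughout this section a proper cone $C\subset\mathbb{R}^n$ and its
interior point $x$ are fixed. Let $Q$ be the set of all linear functionals
$\ell$ that are nonnegative on $C$ and satisfy $\ell(x)=1$. A nonzero
functional which is nonnegative on $C$ is positive at~$x$. Hence, by the
separation theorem, $a\le b$ if and only if $\ell(a)\le\ell(b)$ for all
$\ell\in Q$.

To a convex body $P\subset\mathbb{R}^2$ we assign the set
$$
P_C=\bigl\{(a,b)\in\mathbb{R}^n\times\mathbb{R}^n\colon\,
(\ell(a),\ell(b))\in P \ \hbox{ for all } \ell\in Q\bigr\}.
$$
It is closed, convex and increasing in~$P$. The square $[0,1]^2$ produces
$[0,x]\times[0,x]$, and the triangle
\begin{equation}\label{e3.1}
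T=\{(s,t)\colon\, 0\le s\le t\le 1\}
\end{equation}
produces the set of pairs with $0\le a\le b\le x$. If
$P\subset[-r,r]^2$, then $P_C\subset[-rx,rx]^2$, so $P_C$ is compact. Let
$$
\Phi(P)=|P_C|/|P|^n,
$$
where $|P|$ is the area of $P$.

Recall that the Steiner symmetral of $P$ in a given direction is obtained
by translating each chord of this direction along its own line until its
midpoint lies on a fixed perpendicular line. The second assertion below is
a form of the fiber symmetrization argument mentioned in the introduction.
Note that the operation is applied to~$P$, whereas the cone is not changed.

\begin{lemma}\label{l3.1}
{\rm(i)} The functional $\Phi$ is invariant under invertible affine mappings
of the plane. In particular, $\Phi(P)=|[0,x]|^2$ for every
parallelogram~$P$.

{\rm(ii)} If $P'$ is a Steiner symmetral of $P$, then $\Phi(P)\le\Phi(P')$.
\end{lemma}
\begin{proof}
(i) Given an invertible mapping
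$$
L(s,t)=(\alpha s+\beta t+s_0,\ \gamma s+\delta t+t_0),
$$
we define a mapping of $\mathbb{R}^{2n}$ by
$$
\widetilde{L}(a,b)=(\alpha a+\beta b+s_0x,\ \gamma a+\delta b+t_0x).
$$
Since $\ell(x)=1$ for $\ell\in Q$, we have $(LP)_C=\widetilde{L}(P_C)$.
The mapping $L$ multiplies areas by $|\alpha\delta-\beta\gamma|$, and
$\widetilde{L}$ multiplies volumes by the $n$th power of this number.

(ii) By (i) we may assume that the chords are vertical and that
$$
P=\{(s,t)\colon\, s\in J,\ g(s)\le t\le h(s)\},
$$
$$
P'=\{(s,t)\colon\, s\in J,\ |t|\le (h(s)-g(s))/2\}.
$$
Let $F_a$ and $F_a'$ be the sections of $P_C$ and $P'_C$ with a fixed first
component~$a$. If $b_1,b_2\in F_a$, then for every $\ell\in Q$ we have
$\ell(a)\in J$, and both $\ell(b_1)$ and $\ell(b_2)$ lie between
$g(\ell(a))$ and $h(\ell(a))$. Consequently, $(b_1-b_2)/2\in F_a'$.
Thus $F_a-F_a\subset 2F_a'$, and (\ref{e2.1}) gives $|F_a|\le|F_a'|$.
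By Fubini's theorem $|P_C|\le|P'_C|$, while $|P|=|P'|$.
\end{proof}

We get an upper bound for $\Phi(P)$ if $P$ can be symmetrized to a
parallelogram, and a lower bound if a parallelogram can be symmetrized
to~$P$.

\begin{proposition}\label{p3.2}
If $P$ is a triangle or a convex quadrilateral, then
\begin{equation}\label{e3.2}
|P_C|\le |P|^n\,|[0,x]|^2 .
\end{equation}
If $P$ is an affine image of a regular hexagon, then
\begin{equation}\label{e3.3}
|P_C|\ge |P|^n\,|[0,x]|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $P$ be a triangle and consider the chords parallel to one of its
medians. Their length decreases linearly to zero on both sides of the
median, and the two remaining vertices are equidistant from its line.
Hence the symmetral in this direction is a rhombus.

Let $P$ be a quadrilateral. Its symmetral in the direction of a diagonal is
a quadrilateral in which the other diagonal lies on an axis of symmetry.
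The two vertices outside this axis are equidistant from it, so a second
symmetrization, in the direction of the axis, gives a rhombus. In both
cases (\ref{e3.2}) follows from Lemma~\ref{l3.1}.

Now consider the parallelogram
$$
\{(s,t)\colon\, |t|\le 1,\ |2s-t|\le 3\}.
$$
Its vertical chord over $s$ has length $2$ if $|s|\le 1$ and length
$4-2|s|$ if $1\le|s|\le 2$. So its symmetral is the hexagon with vertices
$(\pm1,\pm1)$ and $(\pm2,0)$, which becomes regular when the second
coordinate is multiplied by~$\sqrt3$. Lemma~\ref{l3.1} gives (\ref{e3.3}).
\end{proof}

\begin{corollary}\label{c3.3}
Let $U,V$ be independent and uniform in $[0,x]$, and let $u,v$ be
independent and uniform in the real interval $[0,1]$. Suppose that real
numbers $\alpha,\beta,\gamma$ satisfy
$0<\mathbb{P}(\alpha u+\beta v\le\gamma)\le 1/2$. Then
$$
\mathbb{P}(\alpha U+\beta V\le\gamma x)\le
\mathbb{P}(\alpha u+\beta v\le\gamma)^n ,
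$$
with equality for simplicial cones.
\end{corollary}
\begin{proof}
Let $P=\{(s,t)\in[0,1]^2\colon\, \alpha s+\beta t\le\gamma\}$. The
probability on the left equals $|P_C|/|[0,x]|^2$. The polygon $P$ has at
most five vertices. If it had five, it would properly contain a triangle
formed by three vertices of the square, and its area would exceed~$1/2$.
Therefore (\ref{e3.2}) applies. For the orthant equality follows from the
independence of coordinates.
\end{proof}

\section{Extremal cones}

We first describe the case of equality in Corollary~\ref{c2.2} for convex
bodies. We use Yudin's theorem (see \cite[Chapter 3]{AT}): a proper cone in
$\mathbb{R}^n$ is simplicial if and only if every two points of
$\mathbb{R}^n$ have a greatest lower bound in the corresponding order.

\begin{theorem}\label{t4.1}
Let $C$ be a proper cone, let $E$ be an order-convex convex body, and let
$U,V$ be independent and uniform in~$E$. Then $\mathbb{P}(U\le V)=2^{-n}$
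if and only if $C$ is simplicial and $E$ is an order interval.
\end{theorem}
\begin{proof}
If $C$ is the orthant and $E$ is an order interval, then $E$ is a product
of segments and the probability equals~$2^{-n}$.

Conversely, suppose that equality holds. For $m$ in the interior of $E$
the sets $F_m$ and $G_m$ from (\ref{e2.5}) are convex bodies, because $G_m$
contains a neighborhood of zero. They are sections of two convex subsets
of $\mathbb{R}^{2n}$. So the functions $|F_m|^{1/n}$ and $|G_m|^{1/n}$ are
concave, hence continuous, in the interior of~$E$. By (\ref{e2.1}) and
(\ref{e2.6}) it follows that
$$
|G_m|=|F_m-F_m|=2^n|F_m|
$$
for every interior point $m$. Therefore, $G_m=F_m-F_m$ and $F_m=c-F_m$ for
some $c=c(m)$.

Since $0\in F_m\subset C$, we have $c\in F_m$ and $F_m\subset[0,c]$. In
particular, $[0,c]$ has nonempty interior, so $c$ is an interior point
of~$C$. Next, $G_m=2F_m-c\subset[-c,c]$. On the other hand, $m\pm c\in E$,
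and order convexity gives the opposite inclusion. Thus,
\begin{equation}\label{e4.1}
G_m=[-c,c],\qquad c=c(m)\in {\rm int}\, C .
\end{equation}

Let us show that $E$ is an order interval. Let $a,b$ be interior points of
$E$ and let $m=(a+b)/2$. Then $a-m$ and $b-m$ belong to $G_m$, so by
(\ref{e4.1}) the point $m+c\in E$ is an upper bound for $a$ and~$b$. Since
$E$ is compact and $C$ is closed, every two points of $E$ have an upper
bound in~$E$. By induction the same is true for every finite subset. Hence
the compact sets $E\cap(a+C)$, $a\in E$, have a common point, which is the
greatest element of~$E$. In the same way $E$ has a least element. After a
translation, order convexity gives $E=[0,x]$.

Now let $m$ be an interior point of $[0,x]$ and let $m'=x-m$. Then
$$
G_m=[-m,m]\cap[-m',m'].
$$
We claim that $c=c(m)$ is the greatest lower bound of $m$ and~$m'$. It is
a lower bound, since $c\in G_m$. Let $z\le m$ and $z\le m'$, and put
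$z_\varepsilon=(1-\varepsilon)c+\varepsilon z$ with $0<\varepsilon<1$. Then
$z_\varepsilon\le m$ and $z_\varepsilon\le m'$. For small $\varepsilon$ we
also have $z_\varepsilon\in C$, because $c$ is interior to~$C$. Hence
$z_\varepsilon\in G_m$. By (\ref{e4.1}) we get $z_\varepsilon\le c$, which
means that $z\le c$.

The existence of a greatest lower bound of two points depends only on
their difference, and it is preserved when this difference is multiplied
by a positive number. The differences $m-m'=2m-x$ fill a neighborhood of
zero. So every two points have a greatest lower bound, and $C$ is
simplicial by Yudin's theorem.
\end{proof}

Next we consider cones over products. For a convex body
$K\subset\mathbb{R}^d$ with $0$ in its interior let
$$
T_k(K)=\bigl|\{(y_1,\ldots,y_k)\in K^k\colon\, -y_1-\cdots-y_k\in K\}\bigr| .
$$
In particular, $T_1(K)=|K\cap(-K)|$. We also set
$$
C_N=\{(y,t)\in\mathbb{R}^{dN}\times[0,\infty)\colon\, y\in tK^N\},
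\qquad x_N=(0,1).
$$
Let $w_k(N)$ be the volume of the set of chains
$0\le a_1\le\cdots\le a_k\le x_N$ in the order generated by~$C_N$, so that
$p_k(C_N,x_N)=w_k(N)/w_1(N)^k$.

\begin{lemma}\label{l4.2}
Let $\lambda_k=(k+1)^{-kd}\,T_k(K)$. Then $w_k(N)\le\lambda_k^N/k!$ and
$w_k(N)^{1/N}\to\lambda_k$ as $N\to\infty$. Consequently,
\begin{equation}\label{e4.2}
\lim_{N\to\infty}p_k(C_N,x_N)^{1/N}=
\Bigl(\frac{2}{k+1}\Bigr)^{kd}\frac{T_k(K)}{|K\cap(-K)|^k} .
\end{equation}
\end{lemma}
\begin{proof}
The passage from a chain to its increments
$a_1,a_2-a_1,\ldots,a_k-a_{k-1}$ preserves volume. Let $t_1,\ldots,t_k$ be
the last coordinates of the increments and let $t_0=1-t_1-\cdots-t_k$.
For fixed $t=(t_1,\ldots,t_k)$ the constraints on the $N$ blocks of the
remaining coordinates are separate. Therefore,
$$
w_k(N)=\int_{S} g(t)^N\, dt,
$$
where $S=\{t\colon\, t_0\ge 0,\ldots,t_k\ge 0\}$ is a simplex of volume
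$1/k!$ and
$$
g(t)=\bigl|\{(y_1,\ldots,y_k)\colon\, y_i\in t_iK,\
-y_1-\cdots-y_k\in t_0K\}\bigr| .
$$
The function $g^{1/(kd)}$ is concave on $S$ by the Brunn--Minkowski
inequality, and $g$ is invariant under permutations of $t_0,\ldots,t_k$.
Hence $g$ attains its maximum at the center of~$S$, where it is continuous
and equals~$\lambda_k$. This gives both assertions about $w_k(N)$, and
(\ref{e4.2}) follows.
\end{proof}

For $K=[-1,1]$ the right-hand side of (\ref{e4.2}) is the number $q_k$
defined in the introduction.

\begin{proof}[Proof of Theorem \ref{t1.1}]
The upper bound is Corollary~\ref{c2.2} with $E=[0,x]$, and the case of
equality is covered by Theorem~\ref{t4.1}.

To prove the lower bound, we take the triangle $T$ from (\ref{e3.1}) and
the hexagon
$$
H=\{(s,t)\in T\colon\, s\le 2/3,\ t-s\le 2/3,\ 1-t\le 2/3\}.
$$
The vertices of $H$ divide the sides of $T$ into three equal parts. So $H$
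is an affine image of a regular hexagon and $|H|=\frac23|T|=\frac13$. Since
$H_C\subset T_C$, inequality (\ref{e3.3}) yields
$$
p_2(C,x)=\frac{|T_C|}{|[0,x]|^2}\ge\frac{|H_C|}{|[0,x]|^2}\ge 3^{-n}.
$$

Finally, let $K=[-1,1]$ and $N=n-1$, so that $C_N\subset\mathbb{R}^n$.
We have $T_2(K)=3$, hence $\lambda_2=1/3$ and $w_2(N)\le 3^{1-n}/2$ by
Lemma~\ref{l4.2}. In addition,
$$
w_1(N)=\int_0^1\bigl(2\min(t,1-t)\bigr)^{n-1}\, dt=\frac1n .
$$
Thus $p_2(C_N,x_N)\le\frac32\, n^2\, 3^{-n}$.
\end{proof}

It remains to justify what was said about longer chains.

\begin{proposition}\label{p4.3}
{\rm(i)} Suppose that for some $k$ the upper bound in {\rm(\ref{e1.1})}
holds for all $n$, $C$ and~$x$. Then every convex body
$K\subset\mathbb{R}^d$ with centroid at the origin satisfies
\begin{equation}\label{e4.3}
|K\cap(-K)|\ge 2^d\Bigl(\frac{k!}{(k+1)^{k+1}}\Bigr)^{d/k}|K| .
\end{equation}
If this hypothesis holds for infinitely many $k$, then {\rm(\ref{e1.2})}
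is true.

{\rm(ii)} If for infinitely many $k$ the lower bound in {\rm(\ref{e1.1})}
holds for all $n$, $C$ and~$x$, then {\rm(\ref{e1.3})} is true.
\end{proposition}
\begin{proof}
Let $f=I_K/|K|$ and let $f_{k+1}$ be the convolution of $k+1$ copies
of~$f$. Then $T_k(K)=|K|^{k+1}f_{k+1}(0)$.

(i) The cone $C_N$ has dimension $dN+1$, so (\ref{e4.2}) and the hypothesis
give
\begin{equation}\label{e4.4}
T_k(K)\le\Bigl(\frac{(k+1)^k}{2^k\, k!}\Bigr)^d|K\cap(-K)|^k .
\end{equation}
We estimate $T_k(K)$ from below by the standard entropy argument
(cf.\ \cite{MP}, \cite{HSTV}). The density
$\varrho(y)=(k+1)^df_{k+1}((k+1)y)$ of the average of $k+1$ independent
uniform points of $K$ is log-concave, is concentrated on $K$, and has mean
zero. Applying Jensen's inequality twice we obtain
$$
\log\varrho(0)\ge\int\varrho\log\varrho\, dy\ge-\log|K| .
$$
Hence $T_k(K)\ge(k+1)^{-d}|K|^k$, which along with (\ref{e4.4}) gives
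(\ref{e4.3}). By Stirling's formula the constant in (\ref{e4.3}) tends to
$(2/e)^d$ as $k\to\infty$.

(ii) Let $K=-K$. The right-hand side of (\ref{e4.2}) equals
$$
\Bigl(\frac{2}{k+1}\Bigr)^{kd}|K|\, f_{k+1}(0).
$$
By the hypothesis it is at least $q_k^{\,d}$, which is its value for the
cube $[-1,1]^d$. So, for infinitely many $k$, the quantity $|K|f_{k+1}(0)$
is not smaller than the same quantity for the cube. By the local limit
theorem for bounded densities,
$$
\lim_{k\to\infty}\bigl(2\pi(k+1)\bigr)^{d/2}f_{k+1}(0)
=\bigl(\det{\rm Cov}(K)\bigr)^{-1/2}.
$$
Therefore, $|K|^2/\det{\rm Cov}(K)$ is at least its value for the cube,
which is~$12^d$.
\end{proof}

\begin{remark}\label{r4.4}
\rm
By Theorem~\ref{t1.1}, inequality (\ref{e4.3}) holds with $k=2$. This gives
$$
|K\cap(-K)|\ge(8/27)^{d/2}|K|
$$
for every convex body $K\subset\mathbb{R}^d$ with centroid at the origin.
We do not claim that $(8/27)^{1/2}=0.544\ldots$ is the best available base.
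It exceeds $1/2$, however, and its proof uses neither thin-shell estimates
nor the slicing theorem. To reach $2/e$ in this way one needs (\ref{e1.1})
for long chains. The argument of Section 3 depends on the fact that a
triangle has a parallelogram among its Steiner symmetrals, and we do not
know a substitute for it in the case of simplices of higher dimension.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT}
C.D. Aliprantis, R. Tourky, Cones and duality.
Amer. Math. Soc., Providence, 2007.

\bibitem{BB}
B. Bollob\'as, G. Brightwell, Box-spaces and random partial orders.
Trans. Amer. Math. Soc. 324 (1991), 59--72.

\bibitem{BW}
B. Bollob\'as, P. Winkler, The longest chain among random points in
Euclidean space. Proc. Amer. Math. Soc. 103 (1988), 347--353.

\bibitem{BLL}
H.J. Brascamp, E.H. Lieb, J.M. Luttinger, A general rearrangement inequality
for multiple integrals. J. Funct. Anal. 17 (1974), 227--237.

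\bibitem{CHMT}
M. Campos, P. van Hintum, R. Morris, M. Tiba, Towards Hadwiger's conjecture
via Bourgain slicing. Int. Math. Res. Not. (2024).

\bibitem{FR}
I. F\'ary, L. R\'edei, Der zentralsymmetrische Kern und die
zentralsymmetrische H\"ulle von konvexen K\"orpern.
Math. Ann. 122 (1950), 205--220.

\bibitem{G}
R.J. Gardner, The Brunn--Minkowski inequality.
Bull. Amer. Math. Soc. 39 (2002), 355--405.

\bibitem{HLPRY}
J. Haddad, D. Langharst, E. Putterman, M. Roysdon, D. Ye, Affine
isoperimetric inequalities for higher-order projection and centroid bodies.
arXiv:2304.07859.

\bibitem{HSTV}
H. Huang, B.A. Slomka, T. Tkocz, B.-H. Vritsiou, Improved bounds for
Hadwiger's covering problem via thin-shell estimates.
J. Eur. Math. Soc. 24 (2022), 1431--1448.

\bibitem{KM}
C. Kipp, E. Milman, A simple proof of the Slicing Theorem via Gaussian
transport. arXiv:2611.41211.

\bibitem{KL}
B. Klartag, J. Lehec, Affirmative resolution of Bourgain's slicing problem
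using Guan's bound. Geom. Funct. Anal. 35 (2025), 1147--1168.

\bibitem{Mey}
D.A. Meyer, The dimension of causal sets. Ph.D. thesis, MIT, 1988.

\bibitem{MeP}
M. Meyer, A. Pajor, On the Blaschke--Santal\'o inequality.
Arch. Math. 55 (1990), 82--93.

\bibitem{MP}
V.D. Milman, A. Pajor, Entropy and asymptotic geometry of non-symmetric
convex bodies. Adv. Math. 152 (2000), 314--335.

\bibitem{Myr}
J. Myrheim, Statistical geometry. CERN preprint TH-2538, 1978.

\bibitem{Ren}
R\'enyi entropy increments of weighted log-concave sums and differences.
Preprint, arXiv:2612.29233.

\bibitem{W}
P. Winkler, Random orders. Order 1 (1985), 317--331.

\end{thebibliography}

\end{document}
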